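\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}

\begin{document}
\title{Mixed Hessian Equations on Compact K\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{complex Hessian equations, Hodge-Riemann relations, hyperbolic polynomials, partial regularity}
\subjclass[2020]{32W50, 32Q15, 35J60}

\begin{abstract}
We solve the problem of prescribing the mixed volume form $(\chi+\ddb u)^m\wedge\omega_1\wedge\cdots\wedge\omega_{n-m}$ for arbitrary K\"ahler forms $\omega_i$ on a compact manifold. The weak solution is unique up to a constant, H\"older continuous, and smooth outside a closed set of measure zero. For $m=2$ the product of the $\omega_i$ may be replaced by any closed, strictly weakly positive form with the pointwise Hodge-Riemann property.
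\end{abstract}
\maketitle

\section{Introduction}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$, and let $2\le m\le n-1$. Given K\"ahler forms $\omega_1,\ldots,\omega_{n-m}$, put
\begin{equation}\label{eq:product}
\Omega=\omega_1\wedge\cdots\wedge\omega_{n-m}.
\end{equation}

\begin{definition}[Admissible forms]
A real $(1,1)$-form $A$ is \emph{admissible} if
$$A^j\wedge\omega^{m-j}\wedge\Omega>0\quad\text{for }1\le j\le m.$$
\end{definition}

Every K\"ahler form is admissible, and the notion does not depend on $\omega$. Fix a closed admissible form $\chi$ and a smooth function $f>0$ with $\int_Xf\omega^n=\int_X\chi^m\wedge\Omega$. The \emph{mixed Hessian equation} asks for a function $u$ such that $\chi+\ddb u$ is admissible and
\begin{equation}\label{eq:main}
(\chi+\ddb u)^m\wedge\Omega=f\omega^n.
\end{equation}

This is the Calabi problem for mixed volume forms. For $m=1$ it is linear, and for $m=n$ it is solved by Yau's theorem \cite{Yau}. When all the $\omega_i$ are equal it is the complex Hessian equation. That case was solved by Dinew and Ko{\l}odziej \cite{DK} for $\chi=\omega_1$, building on Hou, Ma and Wu \cite{HMW}, and by Sz\'ekelyhidi \cite{Sz} and Zhang \cite{Zhang} for general $\chi$. Such theorems are a standard way of passing from pointwise inequalities to inequalities between intersection numbers; see \cite{Xiao,HMWX}.

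These results, and the general theory in \cite{Sz}, concern symmetric functions of the eigenvalues of $\chi+\ddb u$ with respect to one metric. When the $\omega_i$ are not pointwise proportional, \eqref{eq:main} is in general not of this kind. Moreover the relative eigenvalues of the $\omega_i$ vary over $X$, so no frame makes them all constant. We know of no earlier general existence theorem for \eqref{eq:main}, even for weak solutions.

\begin{definition}[Weak solutions]\label{def:weak}
A continuous function $u$ is a \emph{weak solution} of \eqref{eq:main} if it is a uniform limit of smooth functions $u_j$ such that $\chi+\ddb u_j$ is admissible and $(\chi+\ddb u_j)^m\wedge\Omega\to f\omega^n$ weakly.
\end{definition}

As in the theory of Bedford and Taylor, the limit measure depends only on $u$ (Remark \ref{rem:BT}).

\begin{theorem}[= Theorems \ref{thm:existence} and \ref{thm:regularity}]\label{thm:intro}
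Equation \eqref{eq:main} has a weak solution $u$, unique up to an additive constant. It is H\"older continuous on $X$. There is a closed set $S\subset X$ of measure zero such that on $X\setminus S$ the function $u$ is smooth, $\chi+\ddb u$ is admissible, and \eqref{eq:main} holds pointwise.
\end{theorem}

No hypothesis is made on the curvature of $X$ or on the relative position of the $\omega_i$. We do not prove that $S$ is empty, so the existence of an everywhere smooth solution remains open.

For $m=2$ we need much less than \eqref{eq:product}. Recall that a real $(n-2,n-2)$-form $\Omega$ has the \emph{pointwise Hodge-Riemann property} if at each point the quadratic form $A\mapsto A^2\wedge\Omega$ on real $(1,1)$-forms has signature $(1,n^2-1)$.

\begin{theorem}[$\subset$ Theorems \ref{thm:existence} and \ref{thm:regularity}]\label{thm:introHR}
When $m=2$, Theorem \ref{thm:intro} holds for every smooth, closed, strictly weakly positive $(n-2,n-2)$-form $\Omega$ with the pointwise Hodge-Riemann property.
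\end{theorem}

By work of Ross and Toma \cite{RT}, this applies to the Schur forms $s_\lambda(\omega_1,\ldots,\omega_e)$ of K\"ahler forms, where $|\lambda|=n-2\le e$.

\begin{center}
*
\end{center}

The proof has three parts. First we rewrite \eqref{eq:main} as a concave equation $G=0$. An estimate for hyperbolic polynomials shows that the linearization of $G$ has two bounded derivatives in the base point, however degenerate the argument of $G$ becomes. We can then solve the equation smoothly after adding a large term of order zero, by the method that Krylov \cite{Krylov} and Lions \cite{Lions} developed for degenerate Bellman equations.

Next we remove that term by iteration. The iteration converges geometrically because approximate solutions satisfy a \emph{linear} stability estimate. This estimate combines the energy identity from Calabi's uniqueness argument with B{\l}ocki's use \cite{Blocki} of the Alexandrov-Bakelman-Pucci (ABP) principle; see also \cite{Sz}.

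Finally we apply Savin's theorem on small perturbations \cite{Savin}, a familiar tool for partial regularity \cite{ASS}. Admissible functions need not be twice differentiable almost everywhere, so the usual way of finding points where it applies is not available. We find such points by solving a second equation, with a perturbed right hand side.

\section{Set-up and notation}\label{sec:setup}

Throughout, $\Omega$ is as in \eqref{eq:product} or as in Theorem \ref{thm:introHR}. In both cases it is closed and strictly weakly positive, that is, positive on every complex subspace of dimension $n-m$. Set
$$P(A)=\frac{A^m\wedge\Omega}{\omega^n},\qquad \Theta(A)=\frac{A\wedge\omega^{m-1}\wedge\Omega}{\omega^n},\qquad A_w=\chi+\ddb w.$$
Eigenvalues, determinants and operator norms $|A|$ are taken with respect to $\omega$. Functions are integrated against $\omega^n$, and $\|\cdot\|$ is the supremum norm. Constants $c,C>0$ depend only on $X,\omega,\Omega,\chi,f$ and on any subscripts.

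\subsection{Hyperbolic polynomials}
A homogeneous real polynomial $p$ of degree $m$ is \emph{hyperbolic} with respect to $e$ if $p(e)>0$ and $t\mapsto p(A+te)$ has only real roots for all $A$. Its cone $\Gamma(p)$ is the component of $\{p\neq0\}$ containing $e$. We use the following facts \cite{Garding,Renegar}.
\begin{enumerate}
\item The cone $\Gamma(p)$ is convex, $p^{1/m}$ is concave on it, and $p$ is hyperbolic with respect to each $e\in\Gamma(p)$.
\item The point $A$ lies in $\Gamma(p)$ (resp.\ in its closure) if and only if all roots of $p(A+te)$ are negative (resp.\ nonpositive). The multiplicity of the root $0$ does not depend on $e\in\Gamma(p)$.
\item For $e\in\Gamma(p)$ the derivative $\partial_ep$ is hyperbolic, and $\Gamma(\partial_ep)\supset\Gamma(p)$.
\item The polarization of $p$ satisfies $p(A_1,\ldots,A_m)\ge\prod_jp(A_j)^{1/m}$ on $\overline{\Gamma(p)}$.
\end{enumerate}

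At each $x\in X$ the polynomial $P$ is hyperbolic with respect to $\omega$, being either an iterated derivative of the determinant or a Lorentzian quadratic form. Its cone $\Gamma=\Gamma_x$ consists of the admissible forms. Its closure $\overline\Gamma$ is defined by the corresponding weak inequalities, and contains the semipositive forms. In particular
\begin{equation}\label{eq:garding}
\frac{A_1\wedge\cdots\wedge A_m\wedge\Omega}{\omega^n}\ge\prod_{j=1}^mP(A_j)^{1/m}\ge0\quad\text{for }A_j\in\overline\Gamma.
\end{equation}

We also use the pointwise Hodge-Riemann relation
\begin{equation}\label{eq:HR}
\Theta(A)=0,\ A\neq0\quad\Longrightarrow\quad A^2\wedge\omega^{m-2}\wedge\Omega<0.
\end{equation}
In the language of \cite{PRT}, $(\omega^{m-1}\wedge\Omega,\omega^{m-2}\wedge\Omega)$ is a Hodge-Riemann pair. For \eqref{eq:product} this is Alexandrov's inequality for mixed discriminants (see \cite{Timorin}). In the other case it follows from the hypothesis on the signature.

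\subsection{The ABP principle}
Suppose that $\psi$ is smooth on a closed ball $\overline B_r\subset\C^n$, and that $\psi\ge\psi(0)+h$ on $\partial B_r$ for some $h>0$. Its \emph{contact set} $Z$ consists of the points of $B_r$ at which $|D\psi|<h/r$ and the tangent plane lies below the graph over all of $B_r$. Every slope of size less than $h/r$ is attained on $Z$, so the area formula gives
\begin{equation}\label{eq:ABP}
\int_Z\det D^2\psi\ge c_n(h/r)^{2n}.
\end{equation}
On $Z$ we have $D^2\psi\ge0$ and $\psi\le\psi(0)+h$.

Using a finite atlas, we fix around each point of $X$ holomorphic coordinates $z$ defined for $|z|\le1$, with uniform bounds. We also fix $\rho,\tau\in(0,1)$ such that
$$\rho\,\ddb|z|^2\le\omega/2\ \text{ in all these charts},\qquad \chi-3\tau\omega\in\Gamma\ \text{ on }X.$$

\begin{remark}\label{rem:BT}
If $A_v$ and $A_w$ are admissible and $g$ is smooth, then
$$\int_Xg\,(A_v^m-A_w^m)\wedge\Omega=\sum_{a=0}^{m-1}\int_X(v-w)\,\ddb g\wedge A_v^a\wedge A_w^{m-1-a}\wedge\Omega.$$
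By \eqref{eq:garding} this is bounded by $C\|g\|_{C^2}\|v-w\|$. Hence the limit measure in Definition \ref{def:weak} is independent of the approximation.
\end{remark}

\section{Admissible Forms}

\begin{lemma}\label{lem:basic}
Let $B\in\Gamma$ and $E\in\overline\Gamma$. Then
\begin{enumerate}
\item $|E|\le C\Theta(E)$;
\item $mE\wedge B^{m-1}\wedge\Omega/\omega^n\ge P(B)\Theta(E)/\Theta(B)$;
\item $P(E)\ge c(\det E)^{m/n}$ if $E\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:HR}, $\Theta$ is positive on $\overline\Gamma\setminus\{0\}$, so (1) follows by compactness.

For (2), write $P(B-tE)=P(B)\prod_j(1-t\nu_j)$ with $\nu_j\ge0$. The left hand side of (2) equals $P(B)\sum_j\nu_j$. For $0\le t<1/\max\nu_j$ we have $B-tE\in\Gamma$, so $\Theta(B-tE)>0$. Thus $\max\nu_j\ge\Theta(E)/\Theta(B)$.

For (3), diagonalize $E$. By strict weak positivity, $P(E)$ is at least a constant times the product of the $m$ largest eigenvalues.
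\end{proof}

The next lemma is an instance of Renegar's description \cite{Renegar} of the multiple boundary points of derivative cones.

\begin{lemma}\label{lem:rank}
Let $m\ge2$ and let $\Omega$ be a product of $n-m$ positive $(1,1)$-forms on $\C^n$. If $B\in\overline\Gamma$ and $\omega\wedge B^{m-1}\wedge\Omega=0$, then $B$ has rank at most $m-2$.
\end{lemma}

\begin{proof}
Put $p_j(A)=A^{n-j}\wedge\omega_1\wedge\cdots\wedge\omega_j/\omega^n$, so that $p_j$ is a positive multiple of $\partial_{\omega_j}p_{j-1}$. The roots of $p_{n-m}(B+t\omega)$ are nonpositive and its linear coefficient vanishes. So $0$ is a root of multiplicity at least two.

Suppose that $B\in\overline{\Gamma(p_j)}$ has multiplicity $\nu\ge2$ for $p_j$. The polynomial $q(t)=p_{j-1}(B+t\omega_j)$ is real-rooted, while $q'$ vanishes to order $\nu$ at $0$ and has no positive root. By Rolle's theorem $q$ vanishes to order $\nu+1$ at $0$ and has no positive root. Thus $B\in\overline{\Gamma(p_{j-1})}$ has multiplicity $\nu+1$. Descending to $p_0=\det$, we find that the kernel of $B$ has dimension at least $n-m+2$.
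\end{proof}

\begin{proposition}\label{prop:eigen}
Let $B\in\Gamma$ have eigenvalues $\lambda_1\ge\cdots\ge\lambda_n$. Then $\lambda_m>0$, $\lambda_n\ge-C\lambda_m$, and
$$\sigma(B):=\frac{\omega\wedge B^{m-1}\wedge\Omega}{\omega^n}\ge c\,\lambda_1\cdots\lambda_{m-1}.$$
\end{proposition}

\begin{proof}
Write $\omega=\sum e_j$ and $B=\sum\lambda_je_j$, where $e_j=i\,dz_j\wedge d\bar z_j$. By \eqref{eq:garding} and the openness of $\Gamma$,
$$0<\frac{B\wedge e_1\wedge\cdots\wedge e_{m-1}\wedge\Omega}{\omega^n}=\sum_{j\ge m}c_j\lambda_j,\qquad c\le c_j\le C.$$
This gives the first two claims. For $m=2$ the third is Lemma \ref{lem:basic}(1), so we may assume \eqref{eq:product}.

Suppose that $\sigma(B)/(\lambda_1\cdots\lambda_{m-1})\to0$ along a sequence. Work in unitary frames that diagonalize $B$, and scale so that $\lambda_m=1$. After passing to a subsequence, the $\omega_i$ converge to positive forms on $\C^n$, the eigenvalues $\lambda_1,\ldots,\lambda_a$ tend to infinity for some $0\le a\le m-1$, and $\sum_{j>a}\lambda_je_j$ converges to a form $B'$ on $W=\{z_1=\cdots=z_a=0\}$. The rank of $B'$ is at least $m-a$.

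The polynomials $P(B+t\omega)/(\lambda_1\cdots\lambda_a)$ have nonnegative coefficients. They converge to a positive multiple of $((B'+t\omega)^{m-a}\wedge\Omega)|_W$, and their linear coefficients tend to zero. So $B'$ lies in the closed cone associated with $(W,\Omega|_W,m-a)$, and
$$(\omega\wedge B'^{\,m-a-1}\wedge\Omega)|_W=0.$$
This is absurd if $m-a=1$, and contradicts Lemma \ref{lem:rank} otherwise.
\end{proof}

\section{An Auxiliary Equation}

\begin{definition}
For any real $(1,1)$-form $A$ at $x$, let $G(x,A)$ be the unique number $t$ such that
$$B:=A-t\omega\in\Gamma_x\quad\text{and}\quad P(B)=f(x).$$
For a smooth function $w$, let $\cG(w)$ be the function $x\mapsto G(x,A_w(x))$.
\end{definition}

Thus \eqref{eq:main}, together with admissibility, reads $\cG(u)=0$. The function $G$ is smooth. It is concave in $A$, because $\{B\in\Gamma:P(B)\ge f\}$ is convex. Its derivative in $A$ is the linear form
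$$F(E)=\frac{E\wedge B^{m-1}\wedge\Omega}{\omega\wedge B^{m-1}\wedge\Omega}.$$
We have $F(\omega)=1$, and $F$ is positive definite by Lemma \ref{lem:basic}(2). So $G$ is $1$-Lipschitz in $A$ and uniformly elliptic on bounded sets. Writing $\sigma=\sigma(B)$, we get from \eqref{eq:garding}
\begin{equation}\label{eq:F}
F(B)=f/\sigma,\qquad F(E)\ge f^{1-1/m}P(E)^{1/m}/\sigma\quad\text{for }E\in\overline\Gamma.
\end{equation}

Since $\omega$ is K\"ahler, $\ddb w$ is obtained from the real Hessian $\nabla^2w$ by a parallel linear map. We may therefore also regard $F$ as a bounded, positive, real symmetric tensor $F^{ab}$.

\begin{proposition}\label{prop:structure}
Trivialize $TX$ by parallel transport along a unit speed geodesic with parameter $s\in\R$. Let a dot denote the derivative in $s$ with $A$ held fixed. Then
$$|\ddot G|\le C(1+|A|),\qquad |\dot F|+|\ddot F|\le C,$$
and every real symmetric matrix $Y$ satisfies
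\begin{equation}\label{eq:glaeser}
|\dot F^{ab}Y_{ab}|\le C\Big(\sum_pF^{ab}Y_{ap}Y_{bp}\Big)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
We work at $s=0$. Let $\lambda_j$ be the eigenvalues of $B=A-G(0,A)\omega$, and put $\mu=\lambda_m$ and $\Pi=\lambda_1\cdots\lambda_m$. By Proposition \ref{prop:eigen}, for $j\le m$ the $j\times j$ minors of $B$ are bounded by $C\lambda_1\cdots\lambda_j\le C\Pi\mu^{j-m}$.

Now $P(s,\cdot)$ is a linear combination of $m\times m$ minors whose coefficients have bounded derivatives in $s$. Also $\Pi\ge cP(0,B)\ge c\min f$. Hence
$$R(s,E)=\frac{P(s,B+\mu E)-f(s)}{\Pi}$$
has bounded derivatives up to order three at the origin. Its derivative there in the direction $E=\omega$ is $m\mu\sigma(B)/\Pi$, which is at least $c$ by Proposition \ref{prop:eigen}. The function
$$g(s,E)=\frac{G(s,A+\mu E)-G(0,A)}{\mu}$$
satisfies $R(s,E-g(s,E)\omega)=0$. By implicit differentiation its derivatives up to order three at the origin are bounded. We have $\ddot G=\mu\ddot g$, $F=\partial_Eg$ and $\mu\le|A|+|G|\le C(1+|A|)$, so the first two bounds follow.

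For a fixed vector $v$, the function $F^{ab}v_av_b$ is nonnegative on $\R$ and has second derivative at most $C|v|^2$. Taylor's formula then gives Glaeser's inequality
$$|\dot F^{ab}v_av_b|\le C|v|(F^{ab}v_av_b)^{1/2}.$$
Polarizing in an orthonormal basis that diagonalizes $F$, we obtain $|\dot F^{ab}|\le C(F^{aa}+F^{bb})^{1/2}$. As $Y$ is symmetric, this implies \eqref{eq:glaeser}.
\end{proof}

\begin{theorem}\label{thm:aux}
There is a constant $\kappa\ge1$ such that for every $b\ge\kappa$ and every $h\in C^\infty(X)$ the equation
$$\cG(w)=bw+h$$
has a smooth solution, and $\|w\|_{C^2}\le C(1+\|h\|_{C^2})$.
\end{theorem}

\begin{proof}
We first prove the estimate, with constants independent of $b\ge1$ and $h$. The maximum principle gives $b\|w\|\le\|\cG(0)\|+\|h\|$, so $\|\cG(w)\|\le C(1+\|h\|)$.

Put $M=\nabla^2w$ and $N=\sup|M|$. We may assume $N>0$. Since $\nabla w$ vanishes somewhere, $|\nabla w|\le CN$. Let $\Lambda\ge0$ be the maximum over $X$ of the largest eigenvalue of $M$. The form $\Theta$ is uniformly elliptic and $\Theta(A_w)\ge\cG(w)\Theta(\omega)$, so
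\begin{equation}\label{eq:NLambda}
N\le C(\Lambda+1+\|h\|).
\end{equation}

Let $\Lambda$ be attained at $x_0$. Choose there an orthonormal basis $(\xi_p)$ diagonalizing $M$, with $M_{11}=\Lambda$, and extend it by parallel transport along radial geodesics. Applying the inequality $M(\xi,\xi)\le\Lambda|\xi|^2$ to $\xi=\xi_1+\frac1{2N}\sum_{p>1}M_{1p}\xi_p$ gives
$$M_{11}+\frac1{2N}\sum_{p>1}M_{1p}^2\le\Lambda$$
near $x_0$, with equality at $x_0$. So at $x_0$ we have $\nabla M_{11}=0$ and
$$F^{ab}\nabla_a\nabla_bM_{11}\le-\frac TN,\qquad\text{where }T=\sum_pF^{ab}\nabla_aM_{1p}\nabla_bM_{1p}.$$
The Ricci identities give
$$\nabla_1M_{ap}=\nabla_aM_{1p}+O(N),\qquad\nabla_1\nabla_1M_{ab}=\nabla_a\nabla_bM_{11}+O(N).$$
Differentiate the equation twice along the geodesic with tangent $\xi_1$. By concavity and Proposition \ref{prop:structure},
\begin{align*}
b\Lambda+\nabla_1\nabla_1h&\le F^{ab}\nabla_1\nabla_1M_{ab}+2\dot F^{ab}\nabla_1M_{ab}+C(1+N)\\
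&\le-T/N+C\sqrt T+C(1+N)\\
&\le C(1+N).
\end{align*}
With \eqref{eq:NLambda} this gives $b\Lambda\le C_0(\Lambda+1+\|h\|_{C^2})$. The estimate follows for $\kappa=C_0+1$.

For existence, join $h$ linearly to $\cG(0)$, for which $w=0$ is a solution. The linearized operator $F(\ddb\,\cdot)-b$ is invertible, which gives openness. The $C^2$ estimate makes the equation uniformly elliptic along the path. As it is concave, the Evans-Krylov and Schauder estimates \cite[Chapter 17]{GT} give closedness.
\end{proof}

\begin{lemma}\label{lem:step}
Let $0<\delta<1$, and let $w$ be smooth with $\|\cG(w)\|\le\varepsilon$. Then there is a smooth $w'$ such that
$$\|\cG(w')-\delta(w'-w)\|\le\delta\varepsilon,\qquad\|\cG(w')\|\le\varepsilon,\qquad\|w'-w\|\le\varepsilon/\delta,$$
and $\|w'\|_{C^2}\le C_\delta(1+\|w\|_{C^2})$.
\end{lemma}

\begin{proof}
Put $v_0=w$, and use Theorem \ref{thm:aux} to solve
$$\cG(v_k)=\kappa(v_k-v_{k-1})+\delta(v_k-w)\quad\text{for }k\ge1.$$
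Let $q=\kappa/(\kappa+\delta)$. The maximum principle gives $\|v_1-v_0\|\le\varepsilon/(\kappa+\delta)$ and $\|v_{k+1}-v_k\|\le q\|v_k-v_{k-1}\|$. Hence
$$\kappa\|v_k-v_{k-1}\|\le q^k\varepsilon\quad\text{and}\quad\delta\|v_k-w\|\le(1-q^k)\varepsilon.$$
Take $w'=v_k$, where $k$ is the least integer with $q^k\le\delta$.
\end{proof}

\section{Stability and Existence}

For a smooth $w$, write $L_w\psi=F(\ddb\psi)$, where $F$ and $\sigma$ are evaluated at $A_w$. Since $F(\chi)\ge3\tau$, equation \eqref{eq:F} gives
\begin{equation}\label{eq:barrier}
L_ww\le-2\tau+f/\sigma\quad\text{wherever }\cG(w)\le\tau.
\end{equation}

\begin{lemma}\label{lem:contact}
Let $w,\psi$ be smooth, let $U\subset X$ be open, and let $a,K>0$. Assume that
$$L_w\psi\le a\big(-1+K\mathbf 1_U/\sigma\big)\quad\text{on }\{\psi\le\min\psi+a\}.$$
Let $z$ be our coordinates around a point $x_0$ with $\psi(x_0)\le\min\psi+\rho a/2$. Then the contact set $Z$ of $\tilde\psi=\psi+\rho a|z|^2$, taken with $r=1$ and $h=\rho a/2$, satisfies
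$$Z\subset U\cap\{\psi\le\min\psi+a\}\quad\text{and}\quad\vol Z\ge c_K.$$
\end{lemma}

\begin{proof}
On $Z$ we have $\psi\le\psi(x_0)+\rho a/2\le\min\psi+a$. Therefore
$$0\le L_w\tilde\psi\le a\big(-1/2+K\mathbf 1_U/\sigma\big)\quad\text{on }Z.$$
Thus $Z\subset U$, and $\sigma L_w\tilde\psi\le aK$ on $Z$. By \eqref{eq:F} and Lemma \ref{lem:basic}(3), we get $\det(\ddb\tilde\psi)\le C(aK)^n$ there. At a point where $D^2\tilde\psi\ge0$ one has $\det D^2\tilde\psi\le C\det(\ddb\tilde\psi)^2$ (see \cite{Blocki}). Now \eqref{eq:ABP} gives $a^{2n}\le C(aK)^{2n}\vol Z$.
\end{proof}

\begin{lemma}\label{lem:C0}
Let $w$ be smooth with $\|\cG(w)\|\le E_0:=1+\|\cG(0)\|$.
\begin{enumerate}
\item We have $\min\cG(w)\le0$ and $\|\cG(w)\|\le C\osc\cG(w)$.
\item If $\cG(w)\le\tau$ on $\{w\le\min w+\tau\}$, then $\osc w\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma=\min\cG(w)$. If $\gamma>0$ then $P(A_w)>f$ everywhere, contradicting the normalization of $f$. So $\gamma\le0$.

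Put $B=A_w-\gamma\omega$ and $s=\cG(w)-\gamma\ge0$. The function $t\mapsto P(B-s\omega+t\omega)$ is convex for $t\ge0$, so
$$f=P(B-s\omega)\ge P(B)-ms\,\sigma(B).$$
The form $B$ is closed and admissible. Integrating, we obtain
$$\int_X\chi^m\wedge\Omega\ge\int_X(\chi+|\gamma|\omega)^m\wedge\Omega-C\osc\cG(w).$$
Hence $|\gamma|\le C\osc\cG(w)$, which proves (1).

For (2), the operator $\Theta(\ddb\,\cdot)$ is elliptic and self-adjoint, and $\Theta(\ddb w)\ge-C$. Green's formula gives $\int_X(\max w-w)\le C$. On the other hand, \eqref{eq:barrier} and Lemma \ref{lem:contact} give $\vol\{w\le\min w+\tau\}\ge c$. Together these bound $\osc w$.
\end{proof}

\begin{lemma}\label{lem:energy}
Let $A$ and $A'=A-\ddb g$ be closed admissible forms with $P(A)\ge f/2$, and let $\bar g$ be the mean of $g$. Then
$$\Big(\int_X|g-\bar g|\Big)^2\le C\int_X\Theta(A)\cdot\int_Xg\,\big(P(A')-P(A)\big).$$
\end{lemma}

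\begin{proof}
By Stokes' theorem, \eqref{eq:garding} and Lemma \ref{lem:basic}(2),
$$\int_Xg\,(P(A')-P(A))=\sum_{a=0}^{m-1}\int_Xi\partial g\wedge\bar\partial g\wedge A^a\wedge A'^{\,m-1-a}\wedge\Omega\ge c\int_X\frac{|\nabla g|^2}{\Theta(A)}.$$
Now use the Cauchy-Schwarz inequality and the Poincar\'e inequality in $L^1$.
\end{proof}

\begin{proposition}[Linear stability]\label{prop:stability}
If $w,w'$ are smooth and $\|\cG(w)\|,\|\cG(w')\|\le\varepsilon$, where $0<\varepsilon\le\tau$, then
$$\osc(w-w')\le C\varepsilon.$$
\end{proposition}

\begin{proof}
Put $g=w-w'$. Concavity of $G$ gives $L_wg\le\cG(w)-\cG(w')\le2\varepsilon$. By \eqref{eq:barrier}, the function $\psi=g+(2\varepsilon/\tau)w$ satisfies
$$L_w\psi\le2\varepsilon\Big(-1+\frac f{\tau\sigma}\Big).$$
We have $\osc w\le C$ by Lemma \ref{lem:C0}. So Lemma \ref{lem:contact} shows that $g\le\min g+C\varepsilon$ on a set of volume at least $c$. Exchanging $w$ and $w'$, we also have $g\ge\max g-C\varepsilon$ on a set of volume at least $c$. Therefore
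\begin{equation}\label{eq:oscL1}
\osc g\le C\varepsilon+C\int_X|g-\bar g|.
\end{equation}

The forms $A=A_w+\varepsilon\omega$ and $A'=A_{w'}+\varepsilon\omega$ are closed and admissible, and $P(A),P(A')\ge f$. Moreover
$$\int_X(P(A)-f)=\int_X(P(A')-f)=\int_X\big((\chi+\varepsilon\omega)^m-\chi^m\big)\wedge\Omega\le C\varepsilon.$$
So $P(A')-P(A)$ has mean zero and $L^1$ norm at most $C\varepsilon$. Lemma \ref{lem:energy} and \eqref{eq:oscL1} now give $\osc g\le C\varepsilon+C(\varepsilon\osc g)^{1/2}$, and the result follows.
\end{proof}

\begin{theorem}\label{thm:existence}
There are smooth functions $w_j$ with $\|\cG(w_j)\|\to0$ that converge uniformly to a H\"older continuous function $u$. This function is a weak solution of \eqref{eq:main}, and every weak solution differs from it by a constant.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:step} with $w=0$, $\varepsilon=E_0$ and $\delta$ small. The resulting $w'$ satisfies $\|\cG(w')-\delta w'\|\le\delta E_0$. Since $\min\cG(w')\le0$, we have $\min w'\le E_0$. So $\cG(w')\le\delta(2E_0+\tau)\le\tau$ on $\{w'\le\min w'+\tau\}$. Lemma \ref{lem:C0} gives first $\osc w'\le C$, and then $\|\cG(w')\|\le C\delta$. We thus obtain $w_0$ with $\|\cG(w_0)\|\le\tau$.

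Suppose that $\|\cG(w_j)\|\le\varepsilon_j:=2^{-j}\tau$, and let $w_{j+1}$ be obtained from $w_j$ by Lemma \ref{lem:step}. By Lemma \ref{lem:C0}(1) and Proposition \ref{prop:stability},
$$\|\cG(w_{j+1})\|\le C\osc\cG(w_{j+1})\le C\delta\big(\osc(w_{j+1}-w_j)+2\varepsilon_j\big)\le C_1\delta\varepsilon_j,$$
where $C_1\ge1$ depends on neither $j$ nor $\delta$. Taking $\delta=1/(2C_1)$ closes the induction.

By Lemma \ref{lem:step}, the $w_j$ converge uniformly to a function $u$, and
$$\|u-w_j\|\le C2^{-j},\qquad\|w_j\|_{C^2}\le CK^j$$
for some constant $K>1$. Hence $|u(x)-u(y)|\le C2^{-j}+CK^j\operatorname{dist}(x,y)$ for all $j$. Optimizing in $j$ shows that $u$ is H\"older continuous with exponent $\log2/\log(2K)$.

For $j\ge1$ put $\eta=2^{-j}$ and $u_j=(1-\eta)w_j$. Then
$$A_{u_j}=(1-\eta)\big(A_{w_j}-\cG(w_j)\omega\big)+\big(\eta\chi+(1-\eta)\cG(w_j)\omega\big),$$
and both summands lie in $\Gamma$. So $A_{u_j}$ is admissible and $P(A_{u_j})\ge(1-\eta)^mf$. As $P(A_{u_j})$ and $f$ have the same integral, $P(A_{u_j})\to f$ in $L^1$. Thus $u$ is a weak solution.

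Finally let $v=\lim v_j$ be another weak solution. Apply Lemma \ref{lem:energy} with $A=A_{u_j}$ and $g=u_j-v_j$. The first factor on the right is independent of $j$. The second tends to zero, because $g$ converges uniformly while $P(A_{v_j})-P(A_{u_j})$ has bounded mass and tends weakly to zero. So $u-v$ is constant.
\end{proof}

\section{Regularity}

Let $u=\lim w_j$ be as in Theorem \ref{thm:existence}. Since $\cG(w_j)\to0$ uniformly, $u$ is a viscosity solution of $\cG(u)=0$. In particular it is a classical admissible solution wherever it is smooth. We need two results from the literature.

\begin{theorem}[Savin {\cite[Theorem 1.1]{Savin}}]\label{thm:savin}
Let $H(z,M)$ be a smooth elliptic operator on the unit ball with $H(z,0)=0$, which is uniformly elliptic and bounded in $C^2$ for $|M|\le1$. There is $c_1>0$, depending only on the dimension and on these bounds, such that every viscosity solution $W$ of $H(z,D^2W)=0$ with $\|W\|\le c_1$ is of class $C^{2,\alpha}$ on $B_{1/2}$.
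\end{theorem}

\begin{theorem}[Calder\'on-Zygmund; see \cite{ABC}]\label{thm:CZ}
Let $v$ be a locally integrable function whose Laplacian is a locally finite measure. For almost every $x$ there is a polynomial $q$ of degree at most two such that the mean of $|v-q|$ over $B_r(x)$ is $o(r^2)$.
\end{theorem}

We call such an $x$ a \emph{Taylor point}. Let $\Delta_x$ be the operator $\Theta(\ddb\,\cdot)$ with its coefficients frozen at $x$. By Lemma \ref{lem:basic}(1), the frozen linear form is nonnegative on $\Gamma_y$ for $y$ near $x$. Hence $\Delta_xw_j\ge-C$ near $x$, and so
\begin{equation}\label{eq:subharmonic}
\Delta_xu\ge-C\quad\text{near }x.
\end{equation}
It follows that almost every point of $X$ is a Taylor point of $u$.

\begin{proposition}\label{prop:epsreg}
For every $R>0$ there is $t_R>0$ with the following property. Let $x$ be a Taylor point of $u$. Suppose that a smooth function $\varphi$ satisfies $\varphi\le u$ near $x$ and
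$$\varphi(x)=u(x),\qquad|A_\varphi(x)|\le R,\qquad|\cG(\varphi)(x)|\le t_R.$$
Then $u$ is smooth near $x$.
\end{proposition}

\begin{proof}
Write $t=t_R$, to be chosen small, and use our coordinates $z$ around $x$. By monotonicity and uniform ellipticity on bounded sets,
\begin{equation}\label{eq:elliptic}
G(y,A+E)\ge G(y,A)+c_R\min(|E|,1)\quad\text{for }|A|\le R+1,\ E\ge0.
\end{equation}
Take $r$ so small that $\varphi\le u$, $|A_\varphi|\le R+1$ and $\cG(\varphi)\ge-2t$ on $\overline B_r$. For large $j$, let $Z\subset B_r$ be the contact set of $\psi=w_j-\varphi+t|z|^2$, with $h=tr^2/2$. On $Z$ we have
$$G(y,A_\varphi+\ddb\psi)=G(y,A_{w_j}+t\,\ddb|z|^2)\le Ct.$$
For $t$ small, \eqref{eq:elliptic} gives $|\ddb\psi|\le C_Rt$ on $Z$. Since $D^2\psi\ge0$ there, also $|D^2\psi|\le C_Rt$. By \eqref{eq:ABP}, $\vol Z\ge c_Rr^{2n}$. For large $j$ we have $u-\varphi\le tr^2$ on $Z$, so
\begin{equation}\label{eq:density}
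\vol\{z\in B_r:u-\varphi\le tr^2\}\ge c_Rr^{2n}.
\end{equation}

The function $u-\varphi$ is continuous, nonnegative, and zero at the Taylor point $x$. Its Taylor polynomial is therefore a nonnegative quadratic form $Q$, and $r^{-2}(u-\varphi)(rz)\to Q$ in $L^1_{\mathrm{loc}}$ as $r\to0$. By \eqref{eq:density}, $Q\le2t$ on a subset of $B_1$ of volume at least $c_R$. This subset lies in a slab of width $C(t/|Q|)^{1/2}$, so $|Q|\le C_Rt$. By \eqref{eq:subharmonic} and Hartogs' lemma for subharmonic functions, we conclude that
\begin{equation}\label{eq:flat}
0\le u-\varphi\le C_Rtr^2\quad\text{on }B_r
\end{equation}
for all sufficiently small $r$.

Subtract from $\varphi$ a quadratic form of size $O(t)$ to obtain $\varphi_1$ with $\cG(\varphi_1)(x)=0$. The function $U_r(z)=r^{-2}(u-\varphi_1)(rz)$ is a viscosity solution on $B_1$ of
$$G_r(z,D^2U):=G\big(rz,A_{\varphi_1}(rz)+\ddb U\big)=0.$$
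The operators $G_r$ depend smoothly on $r$ up to $r=0$, and $G_0(z,0)=0$. By the implicit function theorem, this equation has smooth solutions $V_r$ with zero boundary values that tend to zero in $C^4(\overline B_1)$ as $r\to0$.

For small $r$, the operator $H(z,M)=G_r(z,D^2V_r+M)$ satisfies the hypotheses of Theorem \ref{thm:savin}, with bounds that depend on $R$ but not otherwise on $x$ or $\varphi$. By \eqref{eq:flat}, its solution $U_r-V_r$ is bounded by $C_Rt$. If $t_R$ is small enough, $u$ is therefore $C^{2,\alpha}$ near $x$. It is then smooth by Schauder theory.
\end{proof}

\begin{theorem}\label{thm:regularity}
The weak solution $u$ is smooth outside a closed set of measure zero.
\end{theorem}

\begin{proof}
Let $S$ be the complement of the largest open set on which $u$ is smooth, and suppose that $\vol S>0$. Put
$$K_1=\frac{\int_Xf}{\int_Sf},\qquad K=\frac{(1+2mK_1)\max f}{\tau},$$
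and let $c_K$ be the constant of Lemma \ref{lem:contact}. Choose an open set $U\supset S$ with $\vol(U\setminus S)<c_K/3$. By Lemma \ref{lem:basic}(1) we have $\int_X|A_v|\le C$ whenever $A_v+\omega$ is admissible. So we may also choose $R\ge1$ such that
\begin{equation}\label{eq:cheb}
\vol\{|A_v|>R/2\}<c_K/3
\end{equation}
for all such $v$.

Let $\zeta$ be a smooth function supported in $U$, with $0\le\zeta\le1$ and $\zeta=1$ on $S$. Put $g=1-\zeta\int_Xf/\int_X\zeta f$. Then $\int_Xgf=0$, $-K_1\le g\le1$, and $g=1$ outside $U$.

For small $t>0$, apply Theorem \ref{thm:existence} with right hand side $(1+tg)f$. This gives smooth functions $v$ and $s$ such that
$$\|s\|\le t^2,\qquad B_v:=A_v-s\omega\in\Gamma,\qquad P(B_v)=(1+tg)f.$$
Put $\eta=t/(2m)$, $a=\eta\tau$ and $\psi_j=(1+\eta)w_j-v$. Take $j$ so large that $\|\cG(w_j)\|\le t^2$. By \eqref{eq:F},
$$L_{w_j}(w_j-v)=F(A_{w_j})-F(A_v)\le2t^2+\frac f\sigma\big(1-(1+tg)^{1/m}\big).$$
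Adding $\eta$ times \eqref{eq:barrier}, we obtain
$$L_{w_j}\psi_j\le2t^2-2a+\frac f\sigma\big(1+\eta-(1+tg)^{1/m}\big).$$
For small $t$ we have $2t^2\le a$. The last bracket is nonpositive outside $U$, and at most $\eta+tK_1$ in $U$. Thus
$$L_{w_j}\psi_j\le a\big(-1+K\mathbf 1_U/\sigma\big).$$

Let $x_0$ be a minimum point of $(1+\eta)u-v$. For large $j$, Lemma \ref{lem:contact} applies to $\psi_j$ at $x_0$, and gives contact sets $Z_j\subset U$ of volume at least $c_K$. The set of points lying in infinitely many $Z_j$ also has volume at least $c_K$. By \eqref{eq:cheb} and the choice of $U$, it contains a Taylor point $x\in S$ with $|A_v(x)|\le R/2$.

The supporting affine functions at $x$ have bounded slopes, so a subsequence converges to an affine function $\ell$. Then
$$\varphi=\frac{v-\rho a|z|^2+\ell}{1+\eta}$$
touches $u$ from below at $x$. At this point $A_\varphi$ differs by at most $CK_1Rt$ from each of $A_v$ and $(1+tg)^{-1/m}B_v$, and $G$ vanishes at the latter form. Since $G$ is Lipschitz, for small $t$ we have
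$$|A_\varphi(x)|\le R\quad\text{and}\quad|\cG(\varphi)(x)|\le CK_1Rt.$$
The numbers $K_1$ and $R$ were chosen before $t$, so we may take $CK_1Rt\le t_R$. Proposition \ref{prop:epsreg} then shows that $u$ is smooth near $x$, contradicting $x\in S$.
\end{proof}

\end{document}
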